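\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\newcommand\dome{{\rm Dome}(\Omega)}
\newcommand\rs{\hat{\mathbb{C}}}
\newcommand\Ht{\mathbb{H}^3}
\newcommand\Hp{\mathbb{H}^2}
\newcommand\ep{\epsilon}

\title[Sharp asymptotics in Sullivan's theorem]{Domains and their domes: sharp asymptotics in Sullivan's convex hull theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nearest point retraction from a uniformly perfect domain to its dome is boundedly homotopic to a conformally natural quasiconformal map. Bridgeman and Canary bounded the dilatation by $2220e^{\pi^2/2\nu}+38$, where $\nu$ is a lower bound for the injectivity radius of the domain. We show that the best possible bound is $(1+O(\nu))\frac{\nu}{2\pi}e^{\pi^2/2\nu}$ as $\nu\to0$, so that round annuli are asymptotically extremal. For simply connected domains, the same method lowers the upper bound for Sullivan's constant from $7.1695$ to $4.259$.
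\end{abstract}

\maketitle

\section{Introduction}

The dome of a hyperbolic domain $\Omega\subset\rs$ is the boundary $\dome$ of the convex hull of $\rs-\Omega$ in $\Ht$. Its path metric is hyperbolic, and the nearest point retraction $r:\Omega\to\dome$ is a homotopy equivalence. The map $r$ is {\em conformally natural}: it commutes with every M\"obius transformation preserving $\Omega$. Suppose that $\Omega$ is {\em uniformly perfect}, meaning that the injectivity radius of its Poincar\'e metric is bounded away from zero. By a theorem of Marden and Markovic \cite{MM}, $r$ is then boundedly homotopic to a conformally natural quasiconformal homeomorphism. Let $K(\Omega)$ be the least dilatation of such a homeomorphism.

Bridgeman and Canary \cite{BC13} proved that
\begin{equation}\label{old}
K(\Omega)\le 2220\,e^{\pi^2/2\nu}+38\qquad{\rm and}\qquad K(\Omega)\le\frac{24\pi}{\hat\nu}+12\pi,
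\end{equation}
where $\nu$ and $\hat\nu$ are lower bounds for the injectivity radii of $\Omega$ and $\dome$. Both bounds exceed the value for round annuli by an unbounded factor. We close this gap, finding both the order of growth and the leading constant.

\begin{theorem}\label{main}
If the injectivity radius of $\Omega$ in the Poincar\'e metric is at least $\nu>0$, then
$$K(\Omega)\le M(\nu)=\frac{\nu(1+\nu)}{2\pi}\,e^{\pi^2/2\nu}+65.$$
\end{theorem}

When $\nu>2$ one should use the bound $M(2)<77$. We deduce Theorem \ref{main} from the corresponding statement for the dome.

\begin{theorem}\label{main2}
If the injectivity radius of $\dome$ is at least $\hat\nu\in(0,\frac1{10}]$, then
$$K(\Omega)\le N(\hat\nu)=\frac{\pi^2}{2\hat\nu\log(1/\hat\nu)}+43.$$
\end{theorem}

Our method also gives a new bound at the other end of the scale. For simply connected domains the best published estimate is $K(\Omega)\le7.1695$, due to Bridgeman, Canary and Yarmola \cite{BCY}.

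\begin{theorem}\label{main3}
If the injectivity radius of $\dome$ is at least $\hat\nu\ge2$, then
$$K(\Omega)\le1+\frac{1+\sech\hat\nu}{1-\log2-\sech^2\hat\nu}<6.4.$$
In particular, every simply connected hyperbolic domain satisfies
$$K(\Omega)\le 1+\frac1{1-\log 2}<4.259.$$
\end{theorem}

Since $N(\frac1{10})<65$, these theorems improve \eqref{old} for every value of $\nu$ and $\hat\nu$. Conformally natural maps pass to quotients, so we obtain the following statement about 3-manifolds.

\begin{corollary}
Let $S$ be a component of the conformal boundary of a non-elementary hyperbolic 3-manifold, covered by a component $\Omega$ of the domain of discontinuity. The bounds above hold for a quasiconformal map, homotopic to the nearest point retraction, from $S$ to the facing boundary component of the convex core. If $S$ is incompressible, this map may be taken to be $4.259$-quasiconformal.
\end{corollary}

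Let $M^*(\nu)$ be the supremum of $K(\Omega)$ over domains of injectivity radius at least $\nu$, and define $N^*(\hat\nu)$ in the same way using the dome. Comparison with round annuli shows that Theorems \ref{main} and \ref{main2} are asymptotically sharp.

\begin{corollary}\label{sharp}
As $\nu\to0$ and $\hat\nu\to0$,
$$M^*(\nu)=(1+O(\nu))\frac{\nu}{2\pi}e^{\pi^2/2\nu}\quad{\rm and}\quad N^*(\hat\nu)=\frac{\pi^2}{2\hat\nu\,(\log(1/\hat\nu)+O(1))}.$$
\end{corollary}

In the last section we prove lower bounds valid for all domains. They show that the second asymptotic formula holds for each domain individually.

\medskip\noindent
{\bf Proposition \ref{lower}.} {\em Let $\nu,\hat\nu>0$ be the infima of the injectivity radii of $\Omega$ and $\dome$, and suppose there is a $K$-quasiconformal homeomorphism between these surfaces. Then
$$K\ge\frac\nu\pi\sinh\Big(\frac{\pi^2}{2\nu}-5\Big)\ \ {\rm if}\ \nu\le\tfrac12,\qquad
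K\ge\frac{\pi^2}{2\hat\nu(\log(1/\hat\nu)+7)}\ \ {\rm if}\ \hat\nu\le\tfrac1{10}.$$}

\section{Historical remarks}

Sullivan \cite{sullivan} discovered that $K(\Omega)$ is uniformly bounded in the simply connected case, and Epstein and Marden \cite{EM87} gave a full proof with the bound $82.7$. Epstein, Marden and Markovic \cite{EMM1,EMM2} placed the optimal constant between $2.1$ and $13.88$. Bishop \cite{bishop} obtained a bound below $8$ for maps which need not be conformally natural, and the bound $7.1695$ of \cite{BCY} superseded both upper bounds. We do not determine the optimal constant in this case.

For uniformly perfect domains, the bound of Marden and Markovic \cite{MM} came from a compactness argument. Bridgeman and Canary made it effective in \cite{BC10} and proved \eqref{old} in \cite{BC13}. The latter paper also treats round annuli and, using work of Canary \cite{cbbc}, gives a general lower bound of order $\nu e^{\pi^2/(2\sqrt e\,\nu)}$. We know of no later improvement of \eqref{old}.

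The arguments of \cite{EMM2,BC13,BCY} construct a map by complex earthquakes and angle scaling, and control it by the largest bending along an arc of fixed length. We instead estimate the extremal map by duality. The model is Kerckhoff's formula \cite{kerckhoff}, which expresses Teichm\"uller distance through extremal lengths; \v Sari\'c \cite{saric1,saric2} has developed versions of it for infinite surfaces. The form we need is Proposition \ref{energy}, whose proof adapts the length--area argument of Reich and Strebel \cite{RS}.

Three other ingredients have precedents. The energy of the collapsing map of a grafted surface was studied by Tanigawa \cite{tanigawa}. Bounds on the total bending along a short geodesic, and on the angles at which leaves cross it, appear in \cite[Section 6]{BC10}; Lemma \ref{leaves} is a version suited to sharp asymptotics. Lemma \ref{length} was suggested by the P\'olya--Schiffer inequality \cite{PS} between the perimeter and the capacity of a convex set.

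\section{Background}

This section fixes notation and records the facts we use about grafting, the nearest point retraction, extremal maps and collars. Hyperbolic area is written $dA$, and $B(x,\rho)$ is an open ball in $\Hp$. We view $\Ht$ as the hyperboloid in Minkowski space.

\subsection{Pleated planes and grafting}

A measured lamination $\lambda$ on $\Hp$ determines a pleated plane $P_\lambda:\Hp\to\Ht$, which is $1$-Lipschitz and takes each leaf isometrically to a geodesic \cite[Chapter 3]{EM87}. Let $Z_\lambda$ be the space of pairs $(y,n)$, where $y\in\Hp$ and $n$ is an outward unit normal at $P_\lambda(y)$. Over a leaf of weight $\theta>0$ the normal turns through an interval of angles of length $\theta$, and elsewhere it is unique. Following normal rays to infinity gives a local homeomorphism $D:Z_\lambda\to\rs$, which makes $Z_\lambda$ a Riemann surface. This is Thurston's grafting construction; see \cite{KP,tanigawa}. The {\em collapsing map} is $p(y,n)=y$.

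The {\em Thurston metric} $\tau$ at $(y,n)$ is the pullback by $D$ of the visual metric from $P_\lambda(y)$. The visual metric from another point $o\in\Ht$, which has total area $4\pi$, pulls back to $|\langle o,P_\lambda(y)+n\rangle|^{-1}\tau$. We have
\begin{equation}\label{vis1}
|\langle o,P_\lambda(y)+n\rangle|\le e^{d(o,P_\lambda(y))}.
\end{equation}
If $y$ lies on a leaf $l$, then for any unit vector $n$ at $P_\lambda(y)$ perpendicular to $P_\lambda(l)$,
\begin{equation}\label{vis2}
|\langle o,P_\lambda(y)+n\rangle|\le\cosh d(o,P_\lambda(y))+\sinh d(o,P_\lambda(l)).
\end{equation}

We write $ds$ for arclength along leaves and $\partial_s$ for their unit tangent. For finite $\lambda$ the next lemma just says that grafting inserts Euclidean strips.

\begin{lemma}\label{graft}
The area measure of $\tau$ is $p^*dA+ds\,d\lambda$, where a leaf of positive weight is spread uniformly over the strip above it. If $\omega$ is a Borel $1$-form on a Borel set $U\subset\Hp$, then
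$$\int_{p^{-1}(U)}|p^*\omega|^2\,dA_\tau\le\int_U|\omega|^2\,dA+\int_U\omega(\partial_s)^2\,ds\,d\lambda.$$
\end{lemma}

\begin{proof}
Put $Y=P_\lambda\circ p$. Locally $Z_\lambda$ is the space of outward normals to a convex set. Hence $Y$ and $n$ are locally Lipschitz, and almost everywhere $\langle dY,n\rangle=0$ and $\langle dY(e),dn(e)\rangle\ge0$ for all tangent vectors $e$. Identify the tangent plane of $(Z_\lambda,\tau)$ with $\{Y,n\}^\perp$ by the isometry $dY+dn$. Off the lamination, $dY$ is the identity, and we put $J=1$. Over a leaf, $dY$ fixes the unit vector $e_1$ along the leaf. Complete it to an orthonormal basis $e_1,e_2$. The inequality above, applied to $te_1+e_2$ for all $t$, gives $dY(e_2)=Je_2$ and $dn(e_2)=(1-J)e_2$ with $0\le J\le1$.

The area formula gives $J\,dA_\tau=p^*dA$. Bending is the length of the path traced by $n$. So the bending accumulated across nearby leaves is locally a Lipschitz function with gradient of norm $1-J$, and almost all of its level sets are lifts of leaves. The coarea formula gives $(1-J)\,dA_\tau=ds\,d\lambda$. Finally,
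$$|p^*\omega|^2=\omega(e_1)^2+J^2\omega(e_2)^2\le J|\omega|^2+(1-J)\,\omega(e_1)^2.\qedhere$$
\end{proof}

\subsection{The nearest point retraction}\label{npr}

Write $X=\dome=\Hp/G$, and let $\mu$ be the lift to $\Hp$ of the bending lamination. (If the convex hull is planar, $X$ is its double.) Then $D:Z_\mu\to\Omega$ is the universal cover, and $p$ is a lift of $r$; see \cite{EM87,KP}. We put
$$dm=p_*(dA_\tau)=dA+ds\,d\mu.$$
Let $\hat\Gamma$ be the closed group of orientation-preserving isometries of $\Hp$ which preserve $\mu$. It consists of the lifts of the M\"obius symmetries of $\Omega$. It contains $G$ as a normal subgroup, and it acts conformally on $Z_\mu$, commuting with $p$.

The domain $\Omega$ is uniformly perfect exactly when the injectivity radius of $X$ is bounded away from zero \cite[Lemmas 8.1 and 9.1]{BC03}. We assume this from now on. Then $p$ is Lipschitz and a quasi-isometry for the Poincar\'e metric on $Z_\mu$ \cite[Corollary 1.2 and Theorem 1.5]{BC10}. The Douady--Earle extension \cite{DE} therefore gives a $\hat\Gamma$-equivariant quasiconformal map $f_0:\Hp\to Z_\mu$ such that $p\circ f_0$ moves points a bounded distance.

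If $f$ is any quasiconformal map with the boundary values of $f_0$, then $p\circ f$ also moves points a bounded distance. If $f$ is $\hat\Gamma$-equivariant, then $f^{-1}$ descends to a conformally natural map $\Omega\to X$, and its straight-line homotopy to $r$ is bounded. Thus $K(\Omega)$ is at most the dilatation of $f$.

\subsection{Quadratic differentials and extremal maps}

For a holomorphic quadratic differential $q=\varphi\,dz^2$ on $\Hp$, let $|q|$ be its pointwise hyperbolic norm, so that $|q|\,dA$ is $|\varphi|$ times Euclidean area. The mean value inequality in the disk model reads
\begin{equation}\label{mean}
|q|(y)\le\frac1{4\pi\tanh^2(\rho/2)}\int_{B(y,\rho)}|q|\,dA.
\end{equation}
Away from its zeros $q=(d\xi+i\,d\eta)^2$ in natural coordinates. The form $\omega_q={\rm Re}\sqrt q=d\xi$ and the horizontal field $\partial_\xi$ are defined up to sign. A horizontal arc in $\Hp$ minimizes $\int|\omega_q|$ among paths with the same endpoints \cite[Section 24]{strebel}.

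For a Fuchsian group $\Gamma$, let $Q(\Gamma)$ be the space of $\Gamma$-invariant $q$ with $\|q\|=\int_{\Hp/\Gamma}|q|\,dA<\infty$.

\begin{theorem}[Hamilton--Krushkal; see {\cite[Chapter 6]{gardiner}}]\label{HK}
Let $f$ be a $\Gamma$-equivariant quasiconformal map of $\Hp$ whose dilatation is least among equivariant maps with the same boundary values. If its Beltrami differential $a$ is non-zero, then
$$\sup\Big\{\Big|\int_{\Hp/\Gamma}a\,q\Big|\ :\ q\in Q(\Gamma),\ \|q\|=1\Big\}=\|a\|_\infty.$$
\end{theorem}

We will often use {\em unfolding}: if a non-negative $\Gamma$-invariant function on $\Hp\times\Hp$ is integrated against two invariant non-atomic measures, with one variable in $\Hp/\Gamma$ and the other in $\Hp$, it does not matter which variable is taken modulo $\Gamma$.

\subsection{Collars}\label{collars}

Given a geodesic in $\Hp$, let $t$ be signed distance from it and $u$ the arclength coordinate of the projection to it. The metric is $dt^2+\cosh^2t\,du^2$. If $\tan v=\sinh t$, then $z=u+iv$ is a conformal coordinate, $|v|<\pi/2$, and $dv=\sech t\,dt$.

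Call a primitive closed geodesic {\em short} if its length $\ell=2\ep$ satisfies $\ep<\log2$. By the collar lemma \cite[Section 3.8]{hubbard}, short geodesics are simple, and their collars
$$C^*=\{|t|<w^*\}=\{|v|<V^*\},\qquad\sinh w^*=1/\sinh\ep,$$
are embedded and pairwise disjoint. Here $\tanh w^*=\sech\ep$ and $V^*\ge\frac\pi2-\ep$. We also use the smaller collar
$$C=\{|t|<w\}=\{|v|<V\},\qquad V=\frac\pi2-\frac{4\ep}3.$$
It satisfies $\cosh w=1/\sin(4\ep/3)$, $e^{-w}=\tan(2\ep/3)$ and $V^*-V\ge\ell/6$.

\section{Dilatation and energy}

In this section we bound $K(\Omega)$ by the energies of foliations pulled back from the dome. The map used to pull them back need not be injective, so we will be able to use $p$ itself, or a simple modification of it.

\begin{lemma}\label{heights}
Let $\Gamma$ be a Fuchsian group and $0\ne q\in Q(\Gamma)$. Let $g:\Hp\to\Hp$ be a continuous $W^{1,2}_{\rm loc}$ map commuting with $\Gamma$, such that $d(x,g(x))$ and $\int_{B(x,1)}\|dg\|^2dA$ are bounded. If $W_g=|\omega_q(dg(\partial_\xi))|$, then
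$$\int_{\Hp/\Gamma}W_g\,|q|\,dA\ge\|q\|.$$
\end{lemma}

\begin{proof}
Suppose first that $g$ is the identity outside a set which is compact modulo $\Gamma$. Let $c(x)$ be the integral of $|\omega_q|$ over the geodesic segment $[x,g(x)]$. This function is bounded and vanishes outside the same set. The map $g$ is locally absolutely continuous on almost every horizontal trajectory. For a subarc from $x_1$ to $x_2$ of such a trajectory, the minimizing property of horizontal arcs gives
\begin{equation}\label{arc}
\int_{x_1}^{x_2}(W_g-1)\,d\xi\ge-c(x_1)-c(x_2).
\end{equation}

Discard the countably many trajectories which run into zeros of $q$. On the space of vectors $\pm\partial_\xi$ modulo $\Gamma$, the partially defined horizontal flow preserves the finite measure $d\xi\,d\eta$, and $W_g-1$ is integrable. There are three kinds of orbits.

An orbit of finite length eventually leaves every compact subset of $\Hp/\Gamma$ at both ends. By \eqref{arc}, the integral of $W_g-1$ along it is non-negative, and by Fubini's theorem so is the integral over the union of these orbits. The half-infinite orbits form a null set, since the sets of points at distance in $[j,j+1)$ from the finite end are disjoint and have equal measure. On the union of the bi-infinite orbits, integrate \eqref{arc} over all arcs of length $T$, divide by $T$, and let $T\to\infty$. Again the integral of $W_g-1$ is non-negative. This proves the lemma in the special case.

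In general, choose $1$-Lipschitz functions $\chi_j:\Hp/\Gamma\to[0,1]$ of compact support, equal to $1$ on open sets which exhaust $\Hp/\Gamma$. Let $g_j(x)$ be the point a fraction $\chi_j(x)$ of the way along $[x,g(x)]$. Let $R$ bound $d(x,g(x))$, and put $q^*(x)=\sup_{B(x,R)}|q|$. Then
$$W_{g_j}|q|\le q^*\|dg_j\|\le c_1q^*(1+\|dg\|),$$
with $c_1$ independent of $j$. By \eqref{mean} and unfolding,
$$\int_{\Hp/\Gamma}q^*(1+\|dg\|)\,dA\le c_2\int_{\Hp/\Gamma}|q|(y)\int_{B(y,R+1)}(1+\|dg\|)\,dA\,dA(y)<\infty.$$
The lemma holds for each $g_j$, so it holds for $g$ by dominated convergence.
\end{proof}

\begin{prop}\label{energy}
Let $h:\Hp\to\Hp$ be a Lipschitz map which commutes with $\hat\Gamma$ and moves points a bounded distance, and let $A\ge1$. Suppose that
$$E(h,q):=\int_{Z_\mu/\Gamma}|(h\circ p)^*\omega_q|^2\,dA_\tau\le A\|q\|$$
for every discrete group $\Gamma$ with $G\subset\Gamma\subset\hat\Gamma$ and every $q\in Q(\Gamma)$. Then $K(\Omega)\le A$.
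\end{prop}

\begin{proof}
Fix such a $\Gamma$. Among $\Gamma$-equivariant quasiconformal maps $\Hp\to Z_\mu$ with the boundary values of $f_0$, let $f$ have the least dilatation $K=\frac{1+\delta}{1-\delta}$. We claim that $K\le A$, and may assume $\delta>0$. Let $a$ be the Beltrami differential of $f$.

The map $g=h\circ p\circ f$ satisfies the hypotheses of Lemma \ref{heights}. Indeed, in the Poincar\'e metric $h\circ p$ is Lipschitz, and $\int_{B(x,1)}\|df\|^2dA\le K\,{\rm Area}\,f(B(x,1))$ is bounded. Take $q=\varphi\,dz^2$ with $\|q\|=1$. In natural coordinates $f$ has Beltrami coefficient $a_q=a\varphi/|\varphi|$, and its Jacobian $J_f$ satisfies
$$\frac{|\partial_\xi f|^2}{J_f}=\frac{|1+a_q|^2}{1-|a_q|^2}\le\frac{1+\delta^2+2\,{\rm Re}\,a_q}{1-\delta^2}.$$
Also $W_g\le(|(h\circ p)^*\omega_q|\circ f)\,|\partial_\xi f|$ almost everywhere. Lemma \ref{heights}, the Cauchy--Schwarz inequality and a change of variables give
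$$1\le E(h,q)\int_{\Hp/\Gamma}\frac{|\partial_\xi f|^2}{J_f}\,d\xi\,d\eta\le A\,\frac{1+\delta^2+2\,{\rm Re}\int a\,q}{1-\delta^2}.$$
By Theorem \ref{HK}, we can make ${\rm Re}\int a\,q$ tend to $-\delta$. The right side then tends to $A/K$, which proves the claim. If $\hat\Gamma$ is discrete, we are done.

Suppose that $\hat\Gamma$ is not discrete. We may assume $\mu\ne0$, as otherwise $r$ is conformal. No one-parameter subgroup of $\hat\Gamma$ is elliptic, because a leaf crosses its image under a small rotation. If one is parabolic, say $z\mapsto z+t$, then $\mu$ is a multiple of Lebesgue measure on vertical lines, and this subgroup is all of $\hat\Gamma$. Otherwise $\hat\Gamma$ contains a hyperbolic one-parameter group with index at most two. In either case $\hat\Gamma$ is the closure of an increasing union of discrete groups $\Gamma_j\supset G$. The claim gives $\Gamma_j$-equivariant $A$-quasiconformal maps with fixed boundary values, and a subsequential limit of these is $\hat\Gamma$-equivariant.
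\end{proof}

\section{Bounds for small injectivity radius}

We begin with an outline of the proof of Theorem \ref{main2}. The collar of a very short geodesic on $X$ has modulus about $\pi/\ell$. The leaves cross it almost perpendicularly, with total weight at most about $2\pi$. Its preimage in $\Omega$ is therefore close to a flat cylinder of circumference $2\pi$ and length $2\log(1/\ell)$. We choose $h$ so that $h\circ p$ stretches this cylinder uniformly across the collar. The energy spent there is governed by the ratio of the two moduli, and the rest of $X$ contributes a bounded amount.

For a short geodesic $\gamma\subset X$ of length $\ell=2\ep$, put
$$\beta=2\pi e^\ep,\qquad b=\beta+\ep,\qquad\kappa=\sinh(\ep/2)\cosh\ep.$$
Since $\beta+\ell\cosh t\le b+\ep e^t$ for $t\ge0$, we have, for $0<T\le\infty$,
\begin{equation}\label{S}
S(T):=\int_0^T\frac{dt}{\beta+\ell\cosh t}\ge\frac1b\log\frac{b+\ep}{be^{-T}+\ep}.
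\end{equation}
We extend $S$ to an odd function.

\subsection{Bending in a collar}

\begin{lemma}\label{leaves}
A leaf of the bending lamination which meets $C^*$ does so in a single arc. This arc joins the two boundary components and satisfies $|du/dt|\le\kappa\sech^2t$. The total weight of these leaves is at most $\beta$.
\end{lemma}

\begin{proof}
A leaf is a geodesic of $\Ht$, so each of its subarcs is a shortest path in $X$. In particular it neither equals $\gamma$ nor spirals onto $\gamma$. A geodesic in $\Hp$ at distance $t_0\in(0,w^*)$ from a lift of $\gamma$ projects to an interval of length $2\sinh^{-1}(1/\sinh t_0)>\ell$ on that lift, so it crosses its own translate. Hence every arc of a leaf in $C^*$ crosses $\gamma$. Two crossings by one leaf would be at least $2w^*>\ep$ apart along the leaf and at most $\ep$ apart along $\gamma$, which is impossible.

The arc has an equation $\sinh(u-u_0)=c\tanh t$. The values of $u$ at its ends differ by at most $\ep$, since otherwise translating one end by $\pm\ell$ would give a shorter path. Thus $|c|\tanh w^*\le\sinh(\ep/2)$. So $|c|\le\kappa$, and the bound on $du/dt$ follows.

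Take two points which bisect $\gamma$, and let $o$ be their midpoint in $\Ht$. By convexity of distance, $\gamma$ lies within $\ep/2$ of $o$, so each of our leaves passes within $\ep/2$ of $o$. Measure $s$ from the point of the leaf nearest $o$. The right side of \eqref{vis2} is then at most $e^{\ep/2}\cosh s$. Distinct leaves of $X$ have disjoint preimages in $\Omega$. If $\beta'$ is the total weight, computing visual area from $o$ by Lemma \ref{graft} gives
$$4\pi\ge\beta'e^{-\ep}\int_{-\infty}^\infty\sech^2s\,ds=2\beta'e^{-\ep}.\qedhere$$
\end{proof}

\subsection{The energy in a collar}

Define $h:X\to X$ to be the identity outside the smaller collars $C$ of the short geodesics. On each $C$, let $h$ send the point with coordinates $(u,t)$ to the point with conformal coordinate
$$z=u+i\psi(t),\qquad\psi(t)=V\,S(t)/S(w).$$
This map fixes $\partial C$ pointwise and commutes with the isometries of $X$. We also write $h$ for its lift to $\Hp$ which is the identity off the lifted collars. The lengths of short geodesics are bounded below, so $h$ is Lipschitz and moves points a bounded distance. Put
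$$\Theta(\ep)=\frac{\pi^2}{2\ep\log(1/\ep)}.$$

\begin{lemma}\label{thin}
For every holomorphic quadratic differential $q$ on $X$,
$$E_C:=\int_{r^{-1}(C)}|(h\circ r)^*\omega_q|^2\,dA_\tau\le(\Theta(\ep)+7)\int_{C^*}|q|\,dA.$$
\end{lemma}

\begin{proof}
On $C^*$ write $q=\varphi\,dz^2$ with $\varphi=\sum_jc_je^{2\pi ijz/\ell}$. Let $\varphi^*(v)$ and $\Phi(v)$ be the maximum and the mean of $|\varphi(u+iv)|$ over $u$. Then $|c_j|e^{-2\pi jv/\ell}\le\Phi(v)$. Since $V^*-V\ge\ell/6$, for $j\ge1$ we get
$$\int_{-V}^V|c_j|e^{-2\pi jv/\ell}\,dv\le\frac1{e^{\pi j/3}-1}\int_{-V^*}^{-V}\Phi\,dv.$$
Negative $j$ are treated in the same way using $(V,V^*)$, and $j=0$ using $(-V,V)$. As $\sum_{j\ge1}(e^{\pi j/3}-1)^{-1}<1$, summing gives
\begin{equation}\label{max}
\int_{-V}^V\varphi^*\,dv\le\int_{-V^*}^{V^*}\Phi\,dv=\frac1\ell\int_{C^*}|q|\,dA.
\end{equation}

We have $|h^*\omega_q|^2\le\varphi^*(\psi)(\psi'^2+\sech^2t)$. Along a leaf $|dt/ds|\le1$, so Lemma \ref{leaves} gives
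$$h^*\omega_q(\partial_s)^2\,ds\le\varphi^*(\psi)(\psi'^2+\kappa^2\sech t)\,dt.$$
By Lemmas \ref{graft} and \ref{leaves},
$$E_C\le\int_{-w}^w\varphi^*(\psi)\Big[(\beta+\ell\cosh t)\psi'^2+(\ell+\beta\kappa^2)\sech t\Big]dt.$$
By construction $(\beta+\ell\cosh t)\psi'=V/S(w)$. Since $(\beta+\ell)S(w)\le w$, we also have $\sech t\le(w/V)\psi'$. Substituting $v=\psi(t)$ and using \eqref{max}, we obtain
$$E_C\le(T_1+T_2)\int_{C^*}|q|\,dA,\qquad T_1=\frac V{\ell S(w)},\quad T_2=\Big(1+\frac{\beta\kappa^2}\ell\Big)\frac wV.$$

It remains to estimate $T_1$ and $T_2$. Let $L=\log(1/\ep)$. For $\ep<\log2$ we have $e^{-w}=\tan(2\ep/3)\le0.72\ep$ and $\ep/b\le0.16\ep$. Since $-\log0.88>\frac18$, \eqref{S} gives $bS(w)\ge L+\frac18$. The Taylor coefficients of $(1-\frac{8\ep}{3\pi})e^\ep$ of degree at least two are negative, so
$$Vb=\pi^2\Big(1-\frac{8\ep}{3\pi}\Big)\Big(e^\ep+\frac\ep{2\pi}\Big)\le\pi^2\Big(1+\ep-\frac{8\ep}{3\pi}+\frac{\ep}{2\pi}\Big)\le\pi^2\Big(1+\frac\ep3\Big).$$
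Using $\ep L\le1/e<\frac38$, we conclude that
\begin{equation}\label{slack}
\Theta(\ep)-T_1\ge\frac{\pi^2}{2\ep}\cdot\frac{\frac18-\frac13\ep L}{L(L+\frac18)}>0.
\end{equation}

The quantity $\beta\kappa^2/\ell$ increases with $\ep$. It is less than $0.1$ at $\ep=\frac1{10}$ and less than $2$ at $\ep=\log2$. The ratio $w/V$ decreases with $\ep$, and is less than $2$ at $\ep=\frac1{10}$. So $T_2<6$ for $\ep\ge\frac1{10}$. For $\ep\le\frac1{10}$ we have $w\le L+0.41$ and $V\ge1.43$, so $T_2\le L$. Thus $T_2\le7$ unless $L>7$. In that case the middle term of \eqref{slack} exceeds $e^L/(2L^2)>L\ge T_2$. In all cases $T_1+T_2\le\Theta(\ep)+7$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Gamma$ and $q$ be as in Proposition \ref{energy}. Let $U\subset\Hp$ be the complement of the lifts of the collars $C$. A translation of length $2\ep$ moves a point at distance $t$ from its axis by $2\sinh^{-1}(\sinh\ep\cosh t)$. For a short geodesic,
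$$\sinh\ep\cosh w\ge\tfrac34=\sinh(\log2).$$
Hence every non-trivial element of $G$ moves each point of $U$ by at least $2\log2$. So for any $x\in\Hp$ the set $U\cap B(x,\log2)$ injects into $X$, and $D$ is injective on its preimage under $p$. Applying \eqref{vis1} with $o=P_\mu(x)$ gives
$$m(U\cap B(x,\log2))\le16\pi.$$
By Lemma \ref{graft}, the part of $E(h,q)$ lying over $U$ is at most $\int_{U/\Gamma}|q|\,dm$. Since $\tanh(\frac12\log2)=\frac13$, \eqref{mean} and unfolding give
$$\int_{U/\Gamma}|q|\,dm\le\frac9{4\pi}\int_{\Hp/\Gamma}|q|(x)\,m(U\cap B(x,\log2))\,dA(x)\le36\|q\|.$$

Every short geodesic has $\hat\nu\le\ep<\log2$. The concave function $\ep\log(1/\ep)$ is larger at $\log2$ than at any $\hat\nu\le\frac1{10}$, so $\Theta(\ep)\le\Theta(\hat\nu)$. The group $\Gamma/G$ permutes the disjoint collars $C^*$ with finite stabilizers. Apply Lemma \ref{thin} to one collar in each orbit, divide by the order of its stabilizer, and sum. This yields $E(h,q)\le(\Theta(\hat\nu)+7+36)\|q\|$, and Proposition \ref{energy} completes the proof.
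\end{proof}

To pass from $\hat\nu$ to $\nu$ we need an asymptotically sharp form of \cite[Lemma 8.1]{BC03}.

\begin{lemma}\label{length}
If $\Omega$ has injectivity radius at least $\nu$ and $X$ has a short geodesic $\gamma$ of length $2\ep$, then
$$\frac{\pi^2}{2\nu}\ge\frac{2\pi}b\log\frac{2\pi}\ep.$$
\end{lemma}

\begin{proof}
Let $\tilde\gamma\subset\Hp$ be a lift of $\gamma$, and let $\lambda$ be the restriction of $\mu$ to the leaves crossing $\tilde\gamma$. Normalize $P_\lambda$ so that it agrees with $P_\mu$, together with its normals, along $\tilde\gamma$. Every leaf and gap of $\lambda$ meets $\tilde\gamma$. So each point of $Z_\lambda$ is an outward normal to a support plane of the dome, and $D(Z_\lambda)\subset\Omega$. Let $\mathcal A$ be the annulus obtained as the quotient of $Z_\lambda$ by the stabilizer of $\tilde\gamma$ in $G$. Then $D$ descends to a holomorphic map $\mathcal A\to\Omega$ taking a core curve to the essential loop $r^{-1}(\gamma)$. The Schwarz lemma gives $2\nu\le\pi/{\rm mod}(\mathcal A)$.

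The function $S(t)\circ p$ tends to $\pm S(\infty)$ at the two ends of $\mathcal A$. On each leaf of $\lambda$, $t$ is monotone and $|dt/ds|\le1$. By Lemmas \ref{graft} and \ref{leaves}, the Dirichlet integral of this function is at most
$$\int_{-\infty}^\infty S'(t)^2(\ell\cosh t+\beta)\,dt=2S(\infty).$$
Hence ${\rm mod}(\mathcal A)\ge2S(\infty)$, and the lemma follows from \eqref{S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ep>0$ be the infimum of the injectivity radius of $X$. If $\ep\ge\frac1{10}$, then $K(\Omega)\le N(\frac1{10})<65$. Suppose $\ep<\frac1{10}$, and put
$$\sigma=\frac{\pi^2}{2\nu},\qquad\sigma_0=\log\frac{2\pi}\ep>4.1,\qquad H(x)=\frac\pi4e^x\Big(\frac1x+\frac{\pi^2}{2x^2}\Big).$$
Then $M(\nu)=H(\sigma)+65$. Apply Lemma \ref{length} to geodesics with lengths tending to $2\ep$. Since $b\le2\pi(1+1.22\ep)$, we get $\sigma\ge(1-1.22\ep)\sigma_0>2$. On $[2,\infty)$ the function $H(x)$ increases and $e^{-x}H(x)$ decreases, so $H(\sigma)\ge e^{-1.22\ep\sigma_0}H(\sigma_0)$.

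For $x\ge3$ one has $(x+\frac{\pi^2}2)(x-\log2\pi)\ge x^2$, and this gives $H(\sigma_0)\ge\Theta(\ep)$. Since $\sigma_0\le1.8\log(1/\ep)$,
$$H(\sigma)\ge(1-1.22\ep\sigma_0)\,\Theta(\ep)\ge\Theta(\ep)-11.$$
By Theorem \ref{main2}, $K(\Omega)\le\Theta(\ep)+43\le H(\sigma)+54<M(\nu)$.
\end{proof}

\section{Bounds for large injectivity radius}

For Theorem \ref{main3} we take $h$ to be the identity, so the task is to bound the integral of $|q|$ along the lamination. The geometric input is that bending increases visual area by a definite amount, while the sphere has area only $4\pi$. For $0<\rho\le\infty$ define
$$k_\rho(t)=\int_{\{s\,:\,\cosh t\cosh s<\cosh\rho\}}\frac{ds}{(\cosh t\cosh s+\sinh|t|)^2}.$$

\begin{lemma}\label{area}
Let $\lambda$ be a measured lamination, let $x$ lie on no leaf of positive weight, and let $B=B(x,\rho)$ with $\rho<\infty$. The visual area of $D(p^{-1}(B))$ from $P_\lambda(x)$, counted with multiplicity, is at least
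$$2\pi(1-\sech\rho)+\int k_\rho(d(x,l))\,d\lambda(l).$$
\end{lemma}

\begin{proof}
We may discard the leaves which miss $B$. If $\lambda=0$, the area is $\int_B\sech^2d(x,y)\,dA(y)=2\pi(1-\sech\rho)$.

For finite $\lambda$ we use induction. Choose a leaf $l$, of weight $\theta$, which separates no other leaf from $x$. Let $\lambda'$ be $\lambda$ with $l$ removed. Give the sphere, minus the endpoints of $P_\lambda(l)$, coordinates $(s,\alpha)$, which label the endpoint of the ray leaving $P_\lambda(l)$ perpendicularly at arclength $s$ and angle $\alpha$. At this endpoint the visual metric from the foot of the ray is $ds^2+d\alpha^2$. Let $t=d(x,l)$, and measure $s$ from the point of $l$ nearest $x$. By \eqref{vis2}, and because $P_\lambda$ is $1$-Lipschitz, the visual area form from $P_\lambda(x)$ is at least
$$(\cosh t\cosh s+\sinh t)^{-2}\,ds\,d\alpha.$$
For $\lambda'$, the part of $B$ beyond $l$ is flat and develops onto a region $\{0<\alpha<\alpha_0(s)\}$, where $s$ ranges over $l\cap B$. Bending along $l$ rotates this region by $\theta$ and inserts a strip, which replaces it by $\{0<\alpha<\alpha_0(s)+\theta\}$. Nothing else changes. So the area grows by at least $\theta k_\rho(t)$, as required.

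For general $\lambda$ we approximate. The pair $(P_\lambda(y),n)$ is obtained from $y$ and the normal of the flat plane by applying the bending cocycle, that is, the ordered product of the rotations about the leaves crossed on the way from $x$ \cite[Chapter 3]{EM87}. With accumulated bending as time, the cocycle solves a linear differential equation whose coefficient is the unit infinitesimal rotation about the current leaf.

Given $\eta>0$, discard leaves of total weight less than $\eta$, so that the rest cross one of finitely many radii of $B$. Ordered by separation from $x$, the remaining leaves lie along a finite tree. Cut this tree, at its branch points and elsewhere, into finitely many families of consecutive leaves. We may arrange that each family is a single leaf, or has both weight and diameter (in the space of geodesics) less than $\eta$. Replace each family by one of its leaves, carrying the whole weight. Accumulated bending matches the strip over the new leaf with the old family, preserving transverse measure. By Gronwall's inequality the cocycles change by $O(\eta)$, uniformly over points of $B$ and over matched leaves. By Lemma \ref{graft}, the visual area is the integral of $|\langle P_\lambda(x),P_\lambda(y)+n\rangle|^{-2}$ against $p^*dA+ds\,d\lambda$, so it converges as $\eta\to0$. The claimed lower bound also converges, since $k_\rho$ is continuous.
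\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\rho=\hat\nu$. Every ball $B(x,\rho)$ embeds in $X$, so for $\lambda=\mu$ the area in Lemma \ref{area} is at most $4\pi$. Hence, for almost every $x$,
\begin{equation}\label{kernel}
\int k_\rho(d(x,l))\,d\mu(l)\le2\pi(1+\sech\rho).
\end{equation}

Let $\Gamma$ and $q$ be as in Proposition \ref{energy}. By \eqref{mean}, $|q|(x)$ is at most a constant times the number of elements of $\Gamma$ moving $x$ by at most $2$. It therefore grows at most exponentially with the distance from a base point.

Fix a leaf $l$ and write $q=\varphi\,dz^2$ in the coordinate $z=u+iv$ of Section \ref{collars}. On each strip $|{\rm Im}\,z|\le v<\pi/2$ the subharmonic function $|\varphi|$ has at most exponential growth, so it is bounded by its Poisson integral. At the point $y\in l$ with coordinate $u_0$ this says
$$|q|(y)\le\int_{-\infty}^\infty\Pi_v(u-u_0)\,\frac{|\varphi(u+iv)|+|\varphi(u-iv)|}2\,du,$$
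where $\Pi_v(u)=\frac1{2v}\sech\frac{\pi u}{2v}$ has integral one. Average over $v$ with weight $k_\rho(t)$, where $\sinh t=\tan v$. With $I_\rho=\int_{-\infty}^\infty k_\rho(t)\sech t\,dt$, we get
$$I_\rho\,|q|(y)\le\int_{\Hp}k_\rho(t)\,\Pi_{|v|}(u-u_0)\,|q|\,dA.$$
Integrate over $y\in\Hp/\Gamma$ against $ds\,d\mu$ and unfold. The factor $\Pi_{|v|}$ integrates to one along each leaf, so \eqref{kernel} gives
$$I_\rho\int_{\Hp/\Gamma}|q|\,ds\,d\mu\le2\pi(1+\sech\rho)\|q\|.$$
By Lemma \ref{graft} and Proposition \ref{energy}, with $h$ the identity,
$$K(\Omega)\le1+\frac{2\pi(1+\sech\rho)}{I_\rho}.$$

It remains to estimate $I_\rho$. Differentiating the identity $\int_{-\infty}^\infty(\cosh s+\cos\alpha)^{-1}ds=2\alpha/\sin\alpha$ shows that $k_\infty(t)=2(1-\alpha\cot\alpha)$, where $\cos\alpha=\tanh|t|$. Therefore
$$I_\infty=4\int_0^{\pi/2}(1-\alpha\cot\alpha)\,d\alpha=2\pi(1-\log2).$$
For every $c>0$, the integral of $\sech^2s$ over $\{\cosh s\ge c\}$ is at most $2/c^2$. Taking $c=\cosh\rho/\cosh t$ gives $k_\infty-k_\rho\le2\sech^2\rho$, so
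$$I_\rho\ge2\pi(1-\log2-\sech^2\rho).$$
This proves the first assertion. If $\Omega$ is simply connected, let $\rho\to\infty$.
\end{proof}

\section{Round annuli and lower bounds}

We use the following computation from \cite[Section 5]{BC13}. The annulus $\Omega(s)=\{1<|z|<e^s\}$ has minimal injectivity radius $\nu=\pi^2/s$, and its dome has minimal injectivity radius $\hat\nu=\pi/\sinh(s/2)$. Any quasiconformal map between them has dilatation at least
$$\frac{\pi\sinh(s/2)}s=\frac\nu\pi\sinh\frac{\pi^2}{2\nu}=\frac{\pi^2}{2\hat\nu\sinh^{-1}(\pi/\hat\nu)}.$$
Together with Theorems \ref{main} and \ref{main2}, this proves Corollary \ref{sharp}.

A domain of small injectivity radius contains a round annulus of nearly the largest possible modulus. This lets us remove the factor $\sqrt e$ from the exponent in \cite[Proposition 6.1]{BC13}.

\begin{prop}\label{lower}
Let $\nu,\hat\nu>0$ be the infima of the injectivity radii of $\Omega$ and $\dome$, and suppose there is a $K$-quasiconformal homeomorphism between these surfaces. Then
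$$K\ge\frac\nu\pi\sinh\Big(\frac{\pi^2}{2\nu}-5\Big)\ \ {\rm if}\ \nu\le\tfrac12,\qquad
K\ge\frac{\pi^2}{2\hat\nu(\log(1/\hat\nu)+7)}\ \ {\rm if}\ \hat\nu\le\tfrac1{10}.$$
\end{prop}

\begin{proof}
A $K$-quasiconformal map changes the lengths of closed geodesics by a factor of at most $K$ \cite[Lemma 3.1]{wolpert}, so $K\ge\nu/\hat\nu$.

Let $\sigma=\pi^2/2\nu$, and suppose that $\sigma\ge9$. Choose a short geodesic in $\Omega$ with length $\ell$ close to $2\nu$. Its collar has modulus at least $\pi/\ell-1$. Both components of the complement of the collar meet $\rs-\Omega$, and we normalize such points to be $0$ and $\infty$. Let $R_1$ be the maximum of $|z|$ on the bounded component, and $R_2$ its minimum on the other. Teichm\"uller's estimate for ring domains \cite[Chapter III]{ahlfors} gives
$$2\pi(\pi/\ell-1)\le\log\big(16(1+R_2/R_1)\big).$$
Since $2\pi+\log16<9.1$, for $\ell$ close enough to $2\nu$ we get $R_2/R_1\ge e^{2\sigma-10}$. So $\Omega$ contains an essential copy of $\Omega(s)$ with $s=2\sigma-10$.

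Push the core geodesic of the dome of this annulus slightly outwards. The resulting loop misses the convex hull of $\rs-\Omega$, and is homotopic outside that hull to the core circle of the annulus. Its nearest point projection to $X$ is therefore essential, and projection does not increase length. We conclude that
$$\hat\nu\le\frac\pi{\sinh(\sigma-5)}\qquad{\rm whenever}\ \sigma\ge9.$$
This gives the first inequality. If $\hat\nu\le\frac1{10}$, then either $\sigma<9$ or $\sigma\le5+\sinh^{-1}(\pi/\hat\nu)$. In both cases $\sigma\le\log(1/\hat\nu)+7$, and the second inequality follows from $K\ge\pi^2/(2\hat\nu\sigma)$.
\end{proof}

\end{document}
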